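\documentclass[aps,prd,12pt,nofootinbib,notitlepage]{revtex4-1}
\usepackage{amsmath,amsfonts,bm}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\title{Single Particle Distributions in Tsallis Statistics for Every Value of $q$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The single particle distributions of Type III Tsallis statistics are usually derived one mode at a time. Here they are derived from the full many-body ensemble, with $q$, the temperature, and an optional energy cutoff allowed to depend on the size of the system in any way. For a system with a differentiable thermodynamic limit, interacting or not, the ensemble becomes a mixture of ordinary thermal states. Apart from the cutoff, their temperatures lie where one straight line meets the caloric curve. For relativistic Bose and Fermi gases with unconstrained particle number, at most one such temperature survives. At fixed particle number and without a cutoff, fermions and massive classical particles have exactly one temperature and bosons have a bounded range of them. Only the massless classical gas retains a Tsallis spectrum. No modification of the collision term in the Boltzmann equation is required. For classical particles an explicit bound on the curvature of the spectrum is proved for every particle number and every $q$. Finally, at zero chemical potential the commonly used quantum Tsallis distributions do not arise in the thermodynamic limit from any ensemble whose weights decrease with energy, whatever the entropy.
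\end{abstract}

\maketitle

\section{Introduction}

The entropy
\be
S=\frac{1}{q-1}\Big(1-\sum_i p_i^q\Big),\qquad q>0,
\ee
was proposed by Tsallis in 1988 \cite{Tsallis88}, and the distributions named after it are now a standard way to fit hadron spectra. Three types of averages can be combined with it \cite{TMP}. Kapusta \cite{Kapusta} argued that only Type III agrees with the fundamental hypothesis of equilibrium statistical mechanics. Treating the modes of a gas as independent, he obtained its Fermi-Dirac and Bose-Einstein distributions and their common classical limit
\be
f=[1+(q-1)\beta\omega]^{-q/(q-1)} .
\label{fT}
\ee
He then showed that (\ref{fT}) is not an equilibrium solution of the conventional Boltzmann equation.

A power of the total energy does not factorize over modes, so it remains to find what the many-body ensemble itself predicts. The factorization approximation goes back to Ref. \cite{BDG}. Exact integral and series representations which avoid it are known \cite{RML,Hasegawa,PB,Parvan3}. For relativistic gases the series diverge in the range of $q$ used in fits. They have been evaluated numerically after truncation, and they differ from the fit formulas at the same $q$ \cite{PB}. Boon and Lutsko \cite{BL} showed that a classical gas of $N$ particles can have $q>1$ only if $q-1$ is at most of order $1/N$. The result closest to the present ones is that of Parvan \cite{Parvan15}. He found an exponential distribution for the nonrelativistic classical gas in Type I when $1/(q-1)$ is proportional to the volume.

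These results leave open whether some other choice of $q$ gives a Tsallis spectrum. The question is not empty. For $N$ massless classical particles the choice $q-1=1/(3N+n-4)$ gives an exact Tsallis spectrum with any desired power $n>4$, however large $N$ is. One must therefore treat every dependence of $q$ on the size of the system, including finely tuned ones. I do that here, for general Hamiltonians and then for ideal gases of any mass and statistics. Among the relativistic gases the example just given turns out to be the only one. Any nonzero mass or quantum degeneracy removes the Tsallis spectrum in the thermodynamic limit.

The ensembles are defined in Sec. II and their thermodynamic limit is found in Sec. III. Section IV gives the single particle distributions, together with a bound valid at finite $N$. The Boltzmann equation and other entropies are the subject of Sec. V. Consequences for high energy collisions are drawn in Sec. VI, and Sec. VII concludes. Total energies are called $E$ and single particle energies $\omega$. The symbol $T$ denotes an ordinary temperature, which need not equal $1/\beta$. Units are $\hbar=c=k_B=1$.

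\section{Tsallis Ensembles}

Let $H$ have eigenstates $|i\rangle$, energies $E_i$, and ground state energy $E_0$ in a volume $V$. Type III averages are $\langle{\cal O}\rangle=\sum_iP_i{\cal O}_i$, with ${\cal O}_i=\langle i|{\cal O}|i\rangle$ and $P_i=p_i^q/\sum_jp_j^q$. Maximizing $S$ at fixed $\langle H\rangle$ gives \cite{TMP,Kapusta}
\be
P_i=\varphi(E_i),\qquad
\varphi(E)\propto\left[1+\frac{(q-1)\beta(E-\langle H\rangle)}{1+(1-q)S}\right]^{-q/(q-1)} .
\label{P}
\ee
I take $\beta>0$. For $q<1$ the weight is zero where the bracket is negative. For $q>1$ the bracket is positive for every state, because $S$ is then an increasing function of $\sum_iP_i^{1/q}$, which has infinite slope at $P_i=0$. I also allow the states to be restricted to $E_i\le E_c$, where $E_c=\infty$ means no cutoff. A collision has such a cutoff in the available energy.

The general argument uses only two properties of (\ref{P}). First, $\varphi$ is nonincreasing. If $\Omega(E)$ is the number of states with energy at most $E$, normalization then requires
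\be
\varphi(E)\,\Omega(E)\le1 .
\label{passive}
\ee
Second,
\be
-\frac{d\ln\varphi}{dE}=\frac{1}{\ell_V(E/V)},
\label{line}
\ee
where the graph of $\ell_V$ is a straight line of slope $V(q-1)/q$ and $\ell_V(E_0/V)>0$. This holds from the ground state up to the cutoff or the zero of $\ell_V$, whichever comes first. Beyond that point $\varphi=0$.

The results thus apply to every solution of the self-consistency conditions in (\ref{P}). The normalized weights of Types I and II are also powers of a linear function of energy. They are covered as well, with a different slope, whenever they decrease with energy and omit no low lying states. For classical systems, sums over states are phase space integrals.

\section{Thermodynamic Limit}

Let ${\cal O}$ be an extensive observable, which need not commute with $H$. I make three assumptions, all about the ordinary thermodynamics of the system.

(A) For each $T>0$ and small $|t|$ the limit
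\be
\psi(T,t)=\lim_{V\to\infty}V^{-1}\ln{\rm Tr}\,e^{-H/T+t{\cal O}}
\ee
exists, and it has both partial derivatives at $t=0$. They define the thermal densities $\epsilon(T)=T^2\partial_T\psi$ and $\bar{\cal O}(T)=\partial_t\psi$. This excludes first order transitions.

(B) The function $\epsilon(T)$, which is continuous by convexity, increases strictly from $\epsilon_0=\lim E_0/V$ to infinity. The graph of its inverse $T(\epsilon)$, with $T(\epsilon_0)=0$, is the caloric curve.

(C) There is a number $\bar{\cal O}(0)$ such that ${\cal O}_i/V\to\bar{\cal O}(0)$ for any sequence of states with $E_i/V\to\epsilon_0$.

Now take any sequence of ensembles with $V\to\infty$ for which $\langle H\rangle/V$ and $\sum_iP_i({\cal O}_i/V)^2$ stay bounded. Nothing else is required of $q$, $\beta$, or $E_c$. Along a subsequence the joint distribution of $(E_i/V,{\cal O}_i/V)$ converges weakly, and $E_c/V\to\epsilon_c\le\infty$. Along a further subsequence the graphs of $\ell_V$ either converge to a line $\Lambda$, possibly vertical, or leave every bounded region, in which case $\Lambda$ is taken to be empty. Let $w$ be the limiting distribution of $E_i/V$. The statements below hold for every such subsequence.

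\subsection{Reduction to Thermal States}

Define the ordinary entropy density $\sigma(\epsilon)=\psi(T,0)+\epsilon/T$ at $T=T(\epsilon)$, so that $\sigma'=1/T$. For $\epsilon>\epsilon_0$ one has the standard result
\be
V^{-1}\ln\Omega(V\epsilon)\to\sigma(\epsilon).
\label{Omega}
\ee
The upper bound follows from $\Omega(V\epsilon)\le e^{V\epsilon/T}{\rm Tr}\,e^{-H/T}$. For the lower bound, (A) and the exponential Chebyshev inequality place almost all the Gibbs weight at a slightly lower temperature in a narrow window just below $V\epsilon$.

The next step is a counting argument of the kind used for weak eigenstate thermalization \cite{Mori}. Fix $\epsilon>\epsilon_0$, $T=T(\epsilon)$, and $\eta>0$. Choose $t>0$ such that $\psi(T,t)\le\psi(T,0)+t[\bar{\cal O}(T)+\eta/2]$. Jensen's inequality gives $\sum_ie^{-E_i/T+t{\cal O}_i}\le{\rm Tr}\,e^{-H/T+t{\cal O}}$. The number of states with $|E_i/V-\epsilon|<\delta$ and ${\cal O}_i/V>\bar{\cal O}(T)+\eta$ is therefore at most
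\be
\exp\{V[\sigma(\epsilon)+\delta/T-t\eta/2+o(1)]\}.
\ee
By (\ref{passive}) and (\ref{Omega}), each has probability at most $\exp\{-V[\sigma(\epsilon-\delta)+o(1)]\}$. For small $\delta$ their total probability tends to zero. Deviations in the other direction are treated with $t<0$, and (C) covers $\epsilon=\epsilon_0$. The limiting joint distribution thus lies on the graph of $\bar{\cal O}(T(\epsilon))$. The bounded second moment ensures convergence of the mean, so
\be
\frac{\langle{\cal O}\rangle}{V}\to\int dw(\epsilon)\,\bar{\cal O}(T(\epsilon)).
\label{mix}
\ee
Only the monotonicity of $\varphi$ was used to obtain (\ref{mix}).

\subsection{Allowed Temperatures}

For generalized ensembles with a fixed limiting weight function, large deviation theory locates the dominant energies \cite{CETT}. The picture of a line crossing the caloric curve is used in simulations with Tsallis weights \cite{KKS}. Here the weights need not have a limit, and the line may become vertical or escape, so I argue directly.

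Let $x>\epsilon_0$ be in the support of $w$, and let $0<\gamma<x-\epsilon_0$. The probability that $|E_i/V-x|<\gamma$ stays away from zero, so $\varphi(V(x-\gamma))>0$ for large $V$. Let $y>\epsilon_0$ be any point with $\varphi(Vy)>0$ for large $V$. By (\ref{passive}) that probability is at most
\be
\varphi(V(x-\gamma))\,\Omega(V(x+\gamma))\le
\frac{\varphi(V(x-\gamma))}{\varphi(Vy)}\,\frac{\Omega(V(x+\gamma))}{\Omega(Vy)} .
\label{window}
\ee
The right side cannot be exponentially small. With (\ref{line}) and (\ref{Omega}) this means
\be
\liminf_{V\to\infty}\int_{x-\gamma}^y\frac{d\epsilon}{\ell_V(\epsilon)}\ \ge\ \int_{x+\gamma}^y\frac{d\epsilon}{T(\epsilon)} .
\label{compare}
\ee

Suppose that $x<\epsilon_c$ and that the point $(x,T_x)$, with $T_x=T(x)$, is not on $\Lambda$. For large $V$ the lines then miss a rectangle $|\epsilon-x|\le\delta$, $|T-T_x|\le\eta$, with $\eta<T_x$. Reduce $\delta$ until the interval lies in $(\epsilon_0,\epsilon_c)$ and $|T(\epsilon)-T_x|<\eta/2$ on it. Along a subsequence the lines all pass above the rectangle or all pass below it. Taking $y=x+\delta$ in the first case and $y=x-\delta$ in the second gives, respectively,
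\be
\frac{\delta+\gamma}{T_x+\eta}\ge\frac{\delta-\gamma}{T_x+\eta/2},
\qquad
\frac{\delta-\gamma}{T_x-\eta}\le\frac{\delta+\gamma}{T_x-\eta/2}.
\ee
Both are false for small $\gamma$.

The endpoint $x=\epsilon_0<\epsilon_c$ is similar. Lines which miss such a rectangle around $(\epsilon_0,0)$ must pass above it, since $\ell_V(E_0/V)>0$. Use (\ref{window}) with $E_0$ in place of $V(x-\gamma)$ and $y=\epsilon_0+\delta$. The bound becomes $\exp\{V[\delta/\eta-2(\delta-\gamma)/\eta+o(1)]\}$, which tends to zero for small $\gamma$. This proves the first result.

\medskip\noindent
{\bf Result 1.} {\it Every point $x\ne\epsilon_c$ in the support of $w$ has $(x,T(x))$ on the line $\Lambda$. In particular, the support can contain an interval only if the specific heat $c=d\epsilon/dT$ is constant there.}
\medskip

If $q>1$ is held fixed, the slope of $\ell_V$ diverges while $\ell_V(E_0/V)>0$. Then only zero temperature and the cutoff temperature $T_c=T(\epsilon_c)$ can occur.

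\subsection{Uniqueness of the Temperature}

Suppose the support contains two points $x_1<x_2<\epsilon_c$. By Result 1, $\Lambda$ is the chord through the corresponding points of the caloric curve. It is the graph of a function $\ell$ which is positive for $\epsilon>x_1$, and $\ell_V\to\ell$ uniformly on bounded intervals. Taking $x=x_2$ and $\gamma\to0$ in (\ref{compare}) gives
\be
\int_{x_2}^y\left(\frac1{\ell(\epsilon)}-\frac1{T(\epsilon)}\right)d\epsilon\ge0
\qquad\text{for all }x_1<y<\epsilon_c .
\label{area}
\ee

If $c$ is strictly increasing then $T(\epsilon)$ is strictly concave. Hence $\ell<T$ between $x_1$ and $x_2$, and (\ref{area}) fails for $y<x_2$.

Suppose instead that $\epsilon_c=\infty$, that $\epsilon/T\to c_\infty<\infty$ at high temperature, and that $c<c_\infty$ at every $T$. The slope $\ell'$ of the chord then exceeds $1/c_\infty$. At large $\epsilon$ the integrand behaves as $(1/\ell'-c_\infty)/\epsilon$, so the integral tends to $-\infty$ as $y\to\infty$. Again (\ref{area}) fails.

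\medskip\noindent
{\bf Result 2.} {\it (a) If $c$ is strictly increasing, the mixture (\ref{mix}) contains at most one temperature other than $T_c$. (b) If $\epsilon_c=\infty$ and $c(T)<c_\infty<\infty$ for all $T$, it contains exactly one temperature.}
\medskip

Both results hold for interacting systems which satisfy (A)--(C).

\section{Single Particle Distributions}

Consider an ideal gas in a periodic cube, with $H=\sum_\alpha\hat N_\alpha\omega_\alpha$, $\omega=\sqrt{k^2+m^2}$, and degeneracy $g$. Take ${\cal O}=\sum_\alpha\chi(\omega_\alpha)\hat N_\alpha$, where $\chi$ is continuous with compact support in $(m,\infty)$. The limiting distribution $f$ is defined by
\be
\frac{\langle{\cal O}\rangle}{V}\to\int_k\chi f\quad\text{for all }\chi,
\qquad \int_k\equiv g\int\frac{d^3k}{(2\pi)^3}.
\ee
At finite $V$ a power law tail may persist at energies which grow with $V$. Such a tail has vanishing particle density, although it can carry energy. Upper signs below refer to fermions and lower signs to bosons.

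\subsection{Unconstrained Particle Number}

This is the gas of Ref. \cite{Kapusta}. If $m=0$ the zero mode is omitted. One has $\psi=\pm\int_k\ln(1\pm e^{-\omega/T+t\chi})$, which satisfies (A) and (B). Assumption (C) holds because $|{\cal O}_i|$ is at most a constant times $E_i$.

The second moment condition is automatic for fermions. For bosons, removing $j$ quanta from mode $\alpha$ shows that the probability of $N_\alpha\ge j$ is $\Phi(j\omega_\alpha)$, where $\Phi(x)=\sum_i\varphi(E_i+x)$ is nonincreasing and at most 1. Consequently $\langle H\rangle\ge\Phi(x)\sum_{\omega_\alpha\le x}\omega_\alpha$, which gives $\Phi(x)\le C/x^4$ uniformly for large $V$. Then $\langle\hat N_\alpha^2\rangle=\sum_{j\ge1}(2j-1)\Phi(j\omega_\alpha)$ is uniformly bounded on the support of $\chi$. The Cauchy-Schwarz inequality now bounds $\langle{\cal O}^2\rangle/V^2$.

Let ${\cal D}(\omega)=gk\omega/2\pi^2$ for $\omega>m$, and zero otherwise. The specific heat is
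\be
c=T\int_0^\infty dx\,{\cal D}(Tx)\,\frac{x^2e^x}{(e^x\pm1)^2}.
\ee
It is strictly increasing because ${\cal D}$ is nondecreasing. Result 2(a) gives the distribution.

\medskip\noindent
{\bf Result 3.} {\it For any sequence of Type III ensembles of this gas with bounded energy density, every limiting distribution has the form}
\be
f(\omega)=\frac{\theta}{e^{\omega/T}\pm1}+\frac{1-\theta}{e^{\omega/T_c}\pm1},\qquad T\ge0,\quad0\le\theta\le1,
\label{two}
\ee
{\it with $\theta=1$ if $\epsilon_c=\infty$.}
\medskip

The proof is unchanged for any finite mixture of species, such as a hadron resonance gas, and $T$ and $\theta$ are common to all of them. For $q>1$ some cutoff is necessary at each $V$, since $\Omega$ grows faster than any power and (\ref{passive}) would fail. A divergence of this kind was encountered in Ref. \cite{PB}. Result 3 shows that no energy cutoff turns it into a Tsallis spectrum.

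\subsection{Fixed Particle Number}

Now fix $N$, with $N/V\to\rho>0$, and impose no cutoff. The usual equivalence of ensembles for ideal gases gives
\be
\psi=\min_\mu\Big[-\frac{\mu\rho}{T}\pm\int_k\ln\big(1\pm e^{(\mu-\omega)/T+t\chi}\big)\Big],
\ee
with $\mu\le m$ for bosons. For classical particles $\pm\ln(1\pm z)$ is replaced by $z$. The minimizer is unique, so (A) holds, with the familiar thermal averages. These satisfy (B), and ${\cal O}/V$ is bounded.

For bosons and classical particles (C) follows from $|{\cal O}_i|\le{\rm const}\times(E_i-E_0)$. For fermions $E_i-E_0=\sum_\alpha|\omega_\alpha-\omega_F||N_\alpha-N_\alpha^0|$, where $N^0_\alpha$ is the ground state occupation and $\omega_F$ the Fermi energy. If this is $o(V)$, only $o(V)$ occupations can change outside any fixed shell around $\omega_F$. Shrinking the shell gives (C).

All three gases have $c_\infty=3\rho$. To apply Result 2(b) one needs $c<3\rho$. For classical particles $c\le3\rho$ is a known variance inequality for log-concave densities \cite{Nguyen}. The following argument extends its integration by parts method to fermions, in the spirit of displacement convexity \cite{McCann}.

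Let $f$ be the Fermi-Dirac distribution, $h=f(1-f)$, and $L=-\ln(1-f)$. At fixed density $T\partial_Tf=uh$, where $u=(\omega-\omega_*)/T$ and the constant $\omega_*$ is fixed by $\int_kuh=0$. Hence $c=\int_ku^2h$. Define the radial field
\be
{\bf v}=\frac{\hat{\bf k}}{k^2f}\int_k^\infty dk'\,k'^2uh,
\qquad\text{so that}\qquad\nabla\cdot(f{\bf v})=-uh .
\ee
It is $O(k)$ at the origin and grows at most polynomially, as do its derivatives, so no boundary terms arise below. Put $D=\nabla\cdot{\bf v}$ and $Y={\bf v}\cdot\nabla\omega/T$. Since $\nabla f=-h\nabla\omega/T$ and $\nabla L=-f\nabla\omega/T$,
\be
u=Y-\frac{D}{1-f},\qquad c=-\int_ku\,\nabla\cdot(f{\bf v})=\int_kfY=\int_kLD .
\label{c1}
\ee
Further integrations by parts, with repeated indices summed, give
\begin{align}
\int_kfYD&=\int_kL\,(D^2+{\bf v}\cdot\nabla D),\nonumber\\
\int_khY^2&=\int_k\Big[fYD+\frac fTv_av_b\partial_a\partial_b\omega+L\,(\partial_av_b\,\partial_bv_a+{\bf v}\cdot\nabla D)\Big].
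\end{align}
Inserting these in $c=\int_k[hY^2-2fYD+fD^2/(1-f)]$ yields
\be
c=\int_k\Big[\frac fTv_av_b\partial_a\partial_b\omega+L\,\partial_av_b\,\partial_bv_a+\Big(\frac f{1-f}-L\Big)D^2\Big].
\label{c2}
\ee
The first term is nonnegative because $\omega$ is convex. The matrix $\partial_av_b$ is symmetric, so $\partial_av_b\,\partial_bv_a\ge D^2/3$. Also $L<f/(1-f)$ and $L<2\sinh(L/2)=f/\sqrt{1-f}$, which together imply $f/(1-f)-2L/3>L^2/3f$. The Cauchy-Schwarz inequality and (\ref{c1}) then give
\be
c>\frac13\int_k\frac{L^2D^2}{f}\ge\frac{c^2}{3\rho},
\ee
that is, $c<3\rho$. For classical particles the same steps hold with $L$ replaced by $f$ and $1-f$ by 1. Strictness then comes from the first term of (\ref{c2}) and requires $m>0$.

For bosons $c$ can exceed $3\rho$, so I use Result 1 instead. At high temperature the fugacity $z$ is of order $T^{-3}$. Hence $\epsilon/\rho-3T$ behaves as $m^2/2T$ if $m>0$ and as $-3Tz/16$ if $m=0$. In both cases it tends to zero and is nonzero at large $T$. A line meeting the caloric curve at arbitrarily large $T$ would have to be the asymptote $\epsilon=3\rho T$, which does not meet it there. Thus $w$ has bounded support.

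There remains the massless classical gas, for which $c=3\rho$ identically. For $q>1$ write $\varphi\propto(b+E)^{-s}$ with $s=q/(q-1)$. Integrating out $N-1$ momenta gives, by scaling,
\be
f\propto(b+\omega)^{-n},\qquad n=s-3(N-1).
\label{exception}
\ee
The mean energy is finite for $n>4$. This is the example in Sec. I. Such a shift of the exponent is well known \cite{MT}, as is the link between Tsallis weights and a bath of constant heat capacity \cite{Almeida}.

\medskip\noindent
{\bf Result 4.} {\it Consider any sequence of Type III ensembles at fixed particle density, with bounded energy density and no cutoff. For fermions of any mass every limiting distribution is an ordinary Fermi-Dirac distribution at a single $T\ge0$. For classical particles with $m>0$ it is an ordinary Boltzmann distribution at a single $T\ge0$. For bosons of any mass it is a mixture of ordinary Bose-Einstein distributions, and $f\le1/(e^{(\omega-m)/T_{\max}}-1)$ for some finite $T_{\max}$. Only the massless classical gas can have a Tsallis spectrum.}

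\subsection{Finite Number of Particles}

For classical particles no limit is needed. Take $N$ of them, with masses $m_1,\dots,m_N$, finite mean energy, and no cutoff. Let $f(\omega)$ be the exact distribution of particle 1 per unit $d^3k$, and define its inverse slope
\be
\Theta(\omega)=-\left(\frac{d\ln f}{d\omega}\right)^{-1}.
\ee
A Tsallis spectrum with power $n$ has $d\Theta/d\omega=1/n$ at all energies.

For $q\le1$ the weight $\varphi(\omega+\sum_{j\ge2}\omega_j)$ is jointly log-concave in $\omega$ and the other momenta. Marginals of log-concave functions are log-concave (Pr\'ekopa's theorem, see Ref. \cite{BrL}), so $d\Theta/d\omega\le0$.

For $q>1$ the phase space volume grows as $E^{3N}$, and finite mean energy requires $\nu\equiv s-3(N-1)>4$. The gamma function representation of $(b+E)^{-s}$, as used in Refs. \cite{RML,PB}, gives
\be
f(\omega)\propto\int_0^\infty d\lambda\,e^{-U(\lambda)},\qquad
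e^{-U}=\lambda^{\nu-1}e^{-\lambda(b+\omega)}\prod_{j=2}^N(\lambda m_j)^2K_2(\lambda m_j).
\label{U}
\ee
Massless particles contribute constant factors and can be dropped from the product. Denote averages with the normalized weight $e^{-U}$ by a bar. Differentiation with respect to $\omega$ shows that
\be
\bar\lambda=\frac1\Theta,\qquad\Delta\equiv\frac{d\Theta}{d\omega}=\Theta^2\,{\rm Var}\,\lambda .
\ee
With $R=K_1/K_2=-(\ln x^2K_2)'$ one has $U''=(\nu-1)/\lambda^2+\sum_{j\ge2}m_j^2R'(\lambda m_j)$.

To bound $R'$, note that $(\ln(K_1/x))'=-1/R$ and
\be
\frac{K_1(x)}x=\sqrt2\,e^{-x}x^{-3/2}\int_0^\infty dt\,e^{-t}\,t^{1/2}\Big(1+\frac t{2x}\Big)^{1/2}.
\ee
The integrand is log-convex in $x$, and therefore so is the integral. Thus $R'/R^2\ge3/(2x^2)$. Moreover $1/R=2/x+K_0/K_1\le(x+2)/x$. It follows that $R'\ge3/[2(x+2)^2]$, and so
\be
U''\ge\sum_j\frac{a_j}{X_j},
\ee
where $a_1=\nu-1$ and $X_1=\lambda^2$, while $a_j=3/2$ and $X_j=(\lambda+2/m_j)^2$ for $j\ge2$.

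The Brascamp-Lieb inequality \cite{BrL} states that ${\rm Var}\,\lambda\le\overline{1/U''}$ when $U''>0$. The function $(\sum_ja_j/X_j)^{-1}$ is concave in the $X_j$, so Jensen's inequality gives $1/{\rm Var}\,\lambda\ge\sum_ja_j/\bar X_j$. Here $\bar X_1=(1+\Delta)/\Theta^2$ and $\bar X_j\le(1+\Delta)(1/\Theta+2/m_j)^2$. Therefore
\be
\frac{1+\Delta}{\Delta}\ge\nu-1+\frac32\sum_{j=2}^N\Big(\frac{m_j}{m_j+2\Theta}\Big)^2 .
\ee
Since $\nu>4$, the parameter $q$ can be eliminated.

\medskip\noindent
{\bf Result 5.} {\it For every $N$, $q$, and $\beta$, and at every energy where $f>0$,}
\be
\frac{d\Theta}{d\omega}<\left[2+\frac32\sum_{j=2}^N\Big(\frac{m_j}{m_j+2\Theta}\Big)^2\right]^{-1}.
\label{bound}
\ee

The coefficient $3/2$ cannot be increased. Let equal masses tend to infinity at fixed $s$, $b+\sum_jm_j$, and kinetic energy. Then (\ref{U}) becomes a Tsallis spectrum with $n=s-\frac32(N-1)$, which approaches $4+\frac32(N-1)$ as $\nu\to4$. The bracket in (\ref{bound}) tends to $2+\frac32(N-1)$.

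\section{Boltzmann Equation}

\subsection{Equilibrium Solutions}

The failure of (\ref{fT}) to solve the Boltzmann equation has been addressed by deforming the product $f_af_b$ in the collision term \cite{LSP,Lavagno}. Reference \cite{Kapusta} questioned whether that is physically consistent. For the many-body ensemble it is unnecessary.

Take four distinct modes with $\omega_a+\omega_b=\omega_c+\omega_d$. The operator $A=a_c^\dagger a_d^\dagger a_aa_b$ commutes with $H$, so ${\rm Tr}\,\varphi(H)A^\dagger A={\rm Tr}\,\varphi(H)AA^\dagger$. This is the elementary detailed balance identity
\be
\langle\hat N_a\hat N_b(1\mp\hat N_c)(1\mp\hat N_d)\rangle=\langle\hat N_c\hat N_d(1\mp\hat N_a)(1\mp\hat N_b)\rangle .
\ee
Gain and loss cancel for every $q$, with the usual transition rates, as long as these averages are not factorized.

Results 3 and 4 show what happens in the factorized equation. In all the single temperature cases the limiting Type III distribution is itself an equilibrium solution of the conventional Boltzmann equation. In the other cases it is an average of such solutions over events with different energy densities. The conflict found in Ref. \cite{Kapusta} thus comes from treating the modes as independent.

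\subsection{Other Entropies}

One may ask whether a different entropy could justify the formulas used in fits. The classical form (\ref{fT}) is an average of exponentials over temperature \cite{WW}. The quantum forms \cite{BDG,CW} at zero chemical potential are
\be
F(x)=\frac1{(1+x)^n\pm1},\qquad x=(q-1)\beta\omega,
\label{F}
\ee
with $n=1/(q-1)$ or $q/(q-1)$. I take $n>2$, which includes every case with finite density. Suppose that on some interval of $x>0$
\be
F(x)=\int_0^\infty\frac{d\kappa(\lambda)}{e^{\lambda x}\pm1}
\label{supposed}
\ee
for a finite positive measure $\kappa$. Both sides are analytic, so the equality holds for all $x>0$. This is an inverse blackbody problem, whose connection with number theory is known \cite{Chen}.

For fermions set $G=F$. For bosons set $G=F-1/(nx)$. In the latter case, multiplying (\ref{supposed}) by $x$ and letting $x\to0$ gives $\int d\kappa/\lambda=1/n$ by monotone convergence. Hence $G$ is the integral of $1/(e^{\lambda x}-1)-1/(\lambda x)$ against $\kappa$. In both cases the kernel has one sign, and $G$ is bounded at zero and $O(1/x)$ at infinity. Its Mellin transform therefore converges absolutely at $z=\frac12+i\tau$, and the order of integration may be exchanged. The standard integrals for the Riemann zeta function \cite{Titchmarsh} give
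\be
\tilde G(z)\equiv\int_0^\infty dx\,x^{z-1}G(x)=B(z)\,\Gamma(z)\,\zeta(z)\int\lambda^{-z}d\kappa(\lambda).
\ee
Here $B=1-2^{1-z}$ for fermions and $B=1$ for bosons. The last integral converges absolutely, as the case $\tau=0$ shows. By Hardy's theorem $\zeta(\frac12+i\tau)$ vanishes at arbitrarily large $\tau$ \cite{Titchmarsh}. So must $\tilde G$.

On the other hand, the singularities of $G$ in the upper half plane are simple poles at points $x=e^{i\vartheta}-1$ with $0<\vartheta<\pi$, whose arguments are $(\pi+\vartheta)/2$. The first pole $x_0$ has $\vartheta=\pi/n$ for fermions and $\vartheta=2\pi/n$ for bosons. Call its argument $\phi_0$ and its residue $r\ne0$. Rotate the contour to a ray at an angle $\phi_1<\pi$ just beyond $\phi_0$. The arcs at zero and infinity do not contribute, and
\be
\tilde G(\tfrac12+i\tau)=2\pi i\,r\,x_0^{-1/2+i\tau}+O(e^{-\phi_1\tau}).
\ee
The modulus of the first term is a nonzero constant times $e^{-\phi_0\tau}$. Thus $\tilde G$ has no zeros at large $\tau$, and (\ref{supposed}) is impossible.

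Equation (\ref{mix}) and the moment bound in Sec. IV A used only that $\varphi$ is nonincreasing. The conclusion is therefore independent of the entropy.

\medskip\noindent
{\bf Result 6.} {\it The distributions (\ref{F}) are not temperature averages of the corresponding ordinary distributions at zero chemical potential, on any interval of energy. They are not limiting distributions of the gas of Sec. IV A for any nonincreasing weights $\varphi(E)$ with bounded energy density.}
\medskip

This concerns exact equality. It does not prevent (\ref{F}) from being a good approximation to some temperature average.

\section{High Energy Collision Phenomenology}

Fits to proton-proton data give powers $n$ between about 6.6 and 9.2 \cite{Wong,Kapusta}. Result 5 limits the size of a Tsallis ensemble which can produce that much curvature. Suppose that the other $N-1$ particles have masses of at least $m>0$. Dropping the 2 in (\ref{bound}) and integrating from $\omega_1$ to $\omega_2$ gives
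\be
\frac m{m+2\Theta(\omega_1)}-\frac m{m+2\Theta(\omega_2)}\le\frac{4(\omega_2-\omega_1)}{3(N-1)m}.
\label{test}
\ee
This involves only two slopes. It assumes no functional form for the spectrum and no value of $q$.

As an illustration take $m=0.14$ GeV and a pion spectrum with $n=7$ and $\Theta=0.13\ {\rm GeV}+(\omega-m)/7$. Then $\Theta=0.14$ GeV at $\omega_1=0.21$ GeV, and $\Theta=0.21$ GeV at $\omega_2=0.70$ GeV. Equation (\ref{test}) reads $1/12\le14/[3(N-1)]$, so $N\le57$. A central nucleus-nucleus collision produces thousands of hadrons. The massless formula (\ref{exception}) would allow any $N$, so the pion mass cannot be neglected in this question.

The estimate refers to one static source of classical particles. It does not include flow or resonance decays, and it does not exclude a superposition of many small sources.

\section{Conclusion}

The large volume limit of Type III statistics has been found without factorizing the modes and without prescribing how $q$ depends on the volume. Apart from a cutoff, the allowed temperatures lie on the intersection of the caloric curve with one straight line. For relativistic ideal gases this leaves ordinary thermal distributions with exponential tails, the massless classical gas being the only exception. For bosons at fixed particle number the temperatures have been shown to be bounded, but not to be unique. The explicit finite $N$ bound has been proved only for classical particles.

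Reference \cite{Kapusta} concluded that the fitted $q$ should not be read as a measure of nonextensivity. The present results give a stronger reason. Even if a large ideal gas of hadrons maximized the Tsallis entropy exactly, with any value of $q$, it would not have a Tsallis spectrum.

\end{document}
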